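\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[Generation by rational subalgebras]{Vertex operator algebras generated by rational subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, 17B68, 81R10}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
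We answer the Burnside problem for vertex operator algebras in the negative: a vertex operator algebra generated by finitely many strongly rational subalgebras need not be rational or $C_2$-cofinite. For every non-unitary Virasoro minimal model, we construct a simple self-contragredient vertex operator algebra of CFT type which is generated by two copies of the minimal model and has infinitely many irreducible modules. Except in the Yang--Lee case, we can also arrange that its weight-one space is zero. If negative conformal weights are allowed, then every finitely generated vertex operator algebra has the same module category as one generated by two copies of the $E_8$ lattice algebra. In the positive direction, we prove without unitarity or cofiniteness assumptions that characters converge and have Cardy growth whenever the conformal vector is a linear combination of conformal vectors of strongly rational subalgebras.
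\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic problem in the theory of vertex operator algebras is to decide from a set of generators whether an algebra is rational and $C_2$-cofinite. These conditions lead to modular invariance of characters \cite{Zh} and to modular tensor categories of modules \cite{Hu2}, but they are hard to check because they involve all conformal weight spaces at once. It was shown only recently that $C_2$-cofiniteness is equivalent to finite dimensionality of the Zhu algebra, for simple strongly finitely generated algebras of CFT type \cite{DGRZ} and for simple unitary algebras \cite{DRXZ}; see also \cite{SY} for algebras generated in low weight. Even so, one must still control the Zhu algebra, which need not be generated by the images of a given set of generators.

A natural strategy is to choose generators inside subalgebras which are already known to be strongly rational. If these subalgebras commute and their conformal vectors add up to that of $V$, then $V$ is $C_2$-cofinite \cite{ABD}; framed vertex operator algebras \cite{DGH} are of this kind. But subalgebras which do not commute can generate much more. Integrable affine algebras are generated by their $\mathfrak{sl}_2$-subalgebras, lattice algebras by their rank-one subalgebras, and the moonshine module by its Ising subalgebras $L(\frac12,0)$ \cite{FLM,Mi}. All these are again strongly rational. Moreover, Sakuma proved that in a unitary algebra with $V_1=0$, two Ising vectors can generate only nine different Griess algebras \cite{Sa}; Lam and Yamauchi studied algebras generated by three-dimensional Griess algebras containing other unitary Virasoro vectors \cite{LY}; and the Virasoro zero modes of a family of subalgebras are used to prove $C_2$-cofiniteness of new examples in \cite[Section 4.3]{Land}. Since strongly rational vertex operator algebras are analogues of finite groups, the general question is an analogue of Burnside's problem:

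\begin{ques}\label{ques:Burnside}
Suppose that a simple vertex operator algebra $V$ is generated by finitely many strongly rational subalgebras. Must $V$ be rational, or $C_2$-cofinite?
\end{ques}

We know of no earlier treatment of the question in this generality. In this paper we show that both answers are no, already for two Virasoro subalgebras. For coprime integers $2\leq p<p'$, set $c_{p,p'}=1-6(p'-p)^2/pp'$. The minimal model $L(c_{p,p'},0)$ is strongly rational, and it is unitary exactly when $p'=p+1$. Our main result covers every non-unitary case:

\begin{thm}\label{thm:main}
Let $2\leq p<p'$ be coprime integers with $p'\neq p+1$. There is a simple self-contragredient vertex operator algebra $V$ of CFT type such that:
\begin{enumerate}
\item $V$ is generated by two strongly rational subalgebras, in the sense of Definition \ref{def:subalg}, both isomorphic to $L(c_{p,p'},0)$.
\item $V$ has irreducible ordinary modules of infinitely many different lowest conformal weights. In particular, $V$ is neither rational nor $C_2$-cofinite.
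\end{enumerate}
If $(p,p')\neq(2,5)$, then $V$ can be chosen so that in addition $V_1=0$.
\end{thm}

To prove this theorem, we start from the Goddard--Kent--Olive vector \cite{GKO} in the tensor product $L_k(\mathfrak{sl}_2)\otimes L_1(\mathfrak{sl}_2)$, where $k$ is a non-integral admissible level, and we rotate it by an automorphism of the second factor. For a generic rotation, the two vectors generate the whole commutant of the diagonal Heisenberg algebra. The more delicate case is the rotation of order two, where no weight-one vector is produced. There we must recover the $\ZZ_2$-orbifold of a Heisenberg algebra from a weight-four vector (Lemma \ref{lem:weight_four}), and this step fails precisely for the Yang--Lee model $(p,p')=(2,5)$.

If we allow negative conformal weights, then generation by rational subalgebras places no restriction at all on the module category:

\begin{thm}\label{thm:E8}
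Let $W$ be any finitely generated vertex operator algebra. There is a conformal vector on the lattice vertex algebra $V_{E_8}$ for which $W\otimes V_{E_8}$ is a vertex operator algebra generated by two graded vertex subalgebras, both isomorphic to $V_{E_8}$. The categories of weak modules for $W$ and for $W\otimes V_{E_8}$ are equivalent.
\end{thm}

Nevertheless, one consequence of strong rationality does pass from subalgebras to $V$, provided that their conformal vectors contain the conformal vector of $V$ in their linear span. For an ordinary module $M$ and $t>0$, write $Z_M(t)=\tr_M e^{-t(L(0)-c/24)}$. We call a strongly rational algebra $U$ \emph{dominated} if just one of its irreducible modules has the smallest conformal weight $h_{\min}$, and we write $\til{c}_U=c_U-24h_{\min}$ for the effective central charge \cite{DM1}.

\begin{thm}\label{thm:growth}
Let $V$ be a vertex operator algebra of CFT type whose conformal vector has the form $\omega=\sum_{i=1}^r\lambda_i\omega_i$, where $\lambda_i\in\CC$ and $\omega_i$ is the conformal vector of a strongly rational subalgebra $U_i$. Let $M=\bigoplus_{n\in\NN}M_{h+n}$ be an ordinary $V$-module with $M_h\neq0$.
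\begin{enumerate}
\item There is a constant $C$ such that $\dim M_{h+n}\leq e^{C\sqrt{n}}$ for all $n\geq1$. In particular, the character of $M$ converges on the upper half plane.
\item If every $U_i$ is dominated, then $c$, $h$, and $\til{c}=\sum_i\lambda_i\til{c}_{U_i}$ are real, and there are $A_M,\delta>0$ such that
\begin{equation*}
Z_M(t)=A_M\,e^{\pi^2\til{c}/6t}\left(1+O(e^{-\delta/t})\right)\qquad\text{as } t\to0^+.
\end{equation*}
\end{enumerate}
\end{thm}

Here $V$ is not assumed to be simple, unitary, or finitely generated. For example, if $\omega$ is a linear combination of Ising vectors, then Cardy's formula holds with $\til{c}=c$ (Corollary \ref{cor:positive}). The hypotheses of Theorem \ref{thm:growth} do not imply $C_2$-cofiniteness (Example \ref{exam:span}).

Our results leave one natural special case of Question \ref{ques:Burnside} open. We do not decide whether a simple algebra of CFT type that is generated by Ising vectors, or by other unitary minimal models, must be $C_2$-cofinite when it is not itself assumed to be unitary.

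The paper is arranged as follows. Section \ref{sec:prelim} fixes terminology and collects the known results that we use. In Section \ref{sec:coset}, we prove the first assertion of Theorem \ref{thm:main}, and in Section \ref{sec:orbifold}, we construct the examples with $V_1=0$. Sections \ref{sec:E8} and \ref{sec:growth} contain the proofs of Theorems \ref{thm:E8} and \ref{thm:growth}. In Section \ref{sec:exam}, we give examples and apply Theorem \ref{thm:growth} to Ising vectors and to subalgebras of affine vertex operator algebras.

\section{Strongly rational subalgebras}\label{sec:prelim}

Vertex operator algebras are defined as in \cite{FLM,LL}. Thus $V=\bigoplus_{n\in\ZZ}V_n$ has finite-dimensional weight spaces, which vanish for $n$ sufficiently negative. We write $Y(v,z)=\sum_n v_{(n)}z^{-n-1}$ and $L(n)=\omega_{(n+1)}$, and we abbreviate $v_{(-1)}w$ to $vw$. The subalgebra generated by a subset $S\subseteq V$ is spanned by the products of modes of vectors in $S$, applied to $\vac$.

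We say that $V$ is of \emph{CFT type} if $V_n=0$ for $n<0$ and $V_0=\CC\vac$. It is \emph{rational} if every $\NN$-gradable weak module is completely reducible, and \emph{$C_2$-cofinite} if the span $C_2(V)$ of the vectors $v_{(-2)}w$ has finite codimension. It is \emph{strongly rational} if it has these three properties and is simple and self-contragredient. The minimal models are strongly rational \cite{Wa,DLM3}. An \emph{ordinary} module is one on which $L(0)$ is diagonalizable and the usual grading restrictions hold.

\begin{defi}\label{def:subalg}
Let $V$ be of CFT type. A \emph{strongly rational subalgebra} of $V$ is a vertex subalgebra $U$, together with a vector $\omega_U\in U\cap V_2$, such that $L(1)\omega_U=0$ and $(U,\omega_U)$ is a strongly rational vertex operator algebra.
\end{defi}

The conditions on $\omega_U$ are those of the coset construction \cite[Theorem 3.11.12]{LL}. Whether or not $U$ is rational, they imply that $L(n)=L_U(n)$ on $U$ for $n\geq-1$, and that $\omega-\omega_U$ is a conformal vector for the commutant of $U$.

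We will use the following two standard observations.

\begin{lem}\label{lem:weights}
Suppose that $V$ has ordinary modules $\bigoplus_{n\in\NN}M_{h+n}$ with $M_h\neq0$ for infinitely many values of $h$. Then it has irreducible ordinary modules of these lowest weights, and it is neither rational nor $C_2$-cofinite.
\end{lem}
\begin{proof}
The Zhu algebra $A(V)$ acts on $M_h$, with $[\omega]$ acting by $h$ \cite{Zh}. A simple $A(V)$-submodule of $M_h$ generates a $V$-submodule which has an irreducible quotient of lowest weight $h$. Since $[\omega]$ has infinitely many eigenvalues on $A(V)$-modules, $A(V)$ is infinite dimensional. But $A(V)$ is finite dimensional if $V$ is rational \cite[Theorem 8.1]{DLM2} or $C_2$-cofinite \cite[Proposition 3.6]{DLM3}.
\end{proof}

\begin{lem}\label{lem:simple}
A vertex operator algebra of CFT type with a non-degenerate invariant bilinear form is simple and self-contragredient.
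\end{lem}
\begin{proof}
The form identifies $V$ with its contragredient. A proper ideal $I$ is graded and does not contain $\vac$, so $(\vac,I)=0$. Invariance then gives $(V,I)=0$, so $I=0$.
\end{proof}

Conversely, a simple algebra of CFT type with $L(1)V_1=0$ has a unique invariant form with $(\vac,\vac)=1$, and this form is non-degenerate \cite{Li}. By uniqueness, it is preserved by automorphisms.

We also need the structure of modules for a Heisenberg algebra. Let $V$ be of CFT type, and let $a\in V_1$ satisfy $a_{(1)}a=\kappa\vac$ with $\kappa\neq0$. Then $a$ generates a rank-one Heisenberg vertex operator algebra $\pi^a$, with conformal vector $\omega_a=aa/2\kappa$. By \cite[Theorem 1.7.3]{FLM}, any graded subspace $N\subseteq V$ that is stable under the modes of $a$ factors as
\begin{equation}\label{eqn:Heis}
N\cong\pi^a\otimes\Omega_a(N),\qquad\Omega_a(N)=\lbrace v\in N\,\vert\,a_{(n)}v=0\text{ for }n>0\rbrace.
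\end{equation}
In particular, the projection of $V$ onto $\Omega_a(V)$ along $\sum_{n>0}a_{(-n)}V$ preserves $N$.

We end with the facts about characters needed in Section \ref{sec:growth}. Let $U$ be strongly rational, with irreducible modules $N_0=U,N_1,\ldots,N_s$. Its central charge and conformal weights are rational \cite{DLM3}. By \cite{Zh}, the functions $Z_{N_j}(t)$ converge for $t>0$ and satisfy
\begin{equation}\label{eqn:S}
Z_{N_j}(t)=\sum_l S_{jl}\,Z_{N_l}(4\pi^2/t).
\end{equation}
By the Verlinde formula \cite{Hu1}, $S_{0l}\neq0$, and for each $l$ the map $N_j\mapsto S_{jl}/S_{0l}$ is a character of the fusion ring.

\begin{lem}\label{lem:characters}
For each $j$, $Z_{N_j}(t)=O(e^{\pi^2\til{c}_U/6t})$ as $t\to0^+$. If $U$ is dominated, then there is $\delta>0$ such that for each $j$,
\begin{equation*}
-\frac{Z_{N_j}'(t)}{Z_{N_j}(t)}=\frac{\pi^2\til{c}_U}{6t^2}+O(e^{-\delta/t}).
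\end{equation*}
\end{lem}
\begin{proof}
By \eqref{eqn:S}, $Z_{N_j}(t)=e^{\pi^2\til{c}_U/6t}(a_j+g_j(t))$, where $a_j$ is a constant and $g_j$ is a convergent power series without constant term in a positive power of $e^{-4\pi^2/t}$. This gives the first assertion. The second follows by differentiation once we know that $a_j\neq0$.

We have $a_j\geq0$, because $Z_{N_j}(t)>0$. If $N_o$ is the only irreducible module of weight $h_{\min}$, then $a_j$ equals $S_{jo}$ times the dimension of the lowest weight space of $N_o$. Thus $a_0\neq0$, and $d_j=a_j/a_0$ defines a character of the fusion ring with non-negative values. If $N_{j'}$ is the contragredient of $N_j$, then $U$ occurs in $N_j\boxtimes N_{j'}$. So $d_jd_{j'}\geq1$, and $a_j\neq0$.
\end{proof}

\begin{rem}\label{rem:dominated}
Every minimal model is dominated, with $\til{c}=1-6/pp'$. Indeed, its conformal weights are $((rp'-sp)^2-(p'-p)^2)/4pp'$, and $\vert rp'-sp\vert=1$ for exactly one irreducible module. We call $U$ \emph{positive} if all irreducible modules other than $U$ have positive conformal weight. A positive algebra is dominated, with $\til{c}_U=c_U$.
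\end{rem}

\section{Two minimal models in a Heisenberg coset}\label{sec:coset}

In this section and the next, we fix coprime integers $2\leq p<p'$ with $q=p'-p\geq2$, and we set
\begin{equation*}
k=-2+\frac{p}{q}.
\end{equation*}
Then $k$ is an admissible level for $\mathfrak{sl}_2$, and $k\notin\ZZ$. Consider the tensor product of simple affine vertex operator algebras
\begin{equation*}
B=L_k(\mathfrak{sl}_2)\otimes L_1(\mathfrak{sl}_2).
\end{equation*}
We denote the standard generators of the first factor by $E,H,F$, so that
\begin{equation*}
H_{(0)}E=2E,\quad H_{(0)}F=-2F,\quad E_{(0)}F=H,\quad E_{(1)}F=k\vac,\quad H_{(1)}H=2k\vac.
\end{equation*}
The generators $E',H',F'$ of the second factor satisfy the same relations with $k$ replaced by $1$. Let $T$ and $T'$ be the Sugawara vectors of the two factors. The second factor is the lattice algebra $V_{\ZZ\alpha}$ with $(\alpha,\alpha)=2$, $E'=e^\alpha$, and $F'=e^{-\alpha}$; in particular, $T'=\frac14H'H'$. Now set
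\begin{equation*}
D=H+H',\qquad u=H-kH',\qquad x=EF',\qquad y=FE'.
\end{equation*}
The fields of $D$ and $u$ commute, and
\begin{equation*}
D_{(1)}D=2(k+1)\vac\neq0,\qquad u_{(1)}u=2k(k+1)\vac\neq0.
\end{equation*}

\begin{defi}
Let $K=\lbrace v\in B\,\vert\,D_{(n)}v=0\text{ for }n\geq0\rbrace$ be the commutant of $\pi^D$ in $B$, with conformal vector $\omega_K=T+T'-\omega_D$.
\end{defi}

The algebra $K$ is of CFT type and has central charge $3k/(k+2)$. It contains $u$, $x$, and $y$, and $K_1=\CC u$. Expanding $Y(x,z)y=Y(E,z)F\otimes Y(F',z)E'$, and similarly $Y(y,z)x$, we get
\begin{equation}\label{eqn:xy}
x_{(3)}y=y_{(3)}x=k\vac,\qquad x_{(2)}y=u=-y_{(2)}x.
\end{equation}
Also, $u_{(n)}x=u_{(n)}y=0$ for $n>0$, while
\begin{equation}\label{eqn:charge}
u_{(0)}x=2(k+1)x,\qquad u_{(0)}y=-2(k+1)y.
\end{equation}
Let $B^0$ be the kernel of $D_{(0)}$ in $B$. By \eqref{eqn:Heis}, $B^0\cong\pi^D\otimes K$.

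\begin{prop}\label{prop:K_simple}
The invariant form of $B$ is non-degenerate on $K$, so $K$ is simple and self-contragredient.
\end{prop}
\begin{proof}
The form on $B$ is non-degenerate, and the adjoint of $D_{(n)}$ is $-D_{(-n)}$. As $D_{(0)}$ is diagonalizable, the form is non-degenerate on $B^0$. It is then non-degenerate on $K$, because the decomposition $B^0=K\oplus\sum_{n>0}D_{(-n)}B^0$ is orthogonal. The restricted form is invariant, since $L_K(0)=L(0)$ and $L_K(1)=L(1)$ on $K$. Now apply Lemma \ref{lem:simple}.
\end{proof}

\begin{prop}\label{prop:K_modules}
The algebra $K$ has ordinary modules of infinitely many different lowest weights.
\end{prop}
\begin{proof}
For $m\in\NN$, let $X_m$ be the $2m$-eigenspace of $D_{(0)}$ in $\Omega_D(B)$. This is an ordinary $K$-module, on which
\begin{equation*}
L_K(0)=L(0)-\frac{m^2}{k+1}.
\end{equation*}
It contains the vector $E_{(-1)}^m\vac$ of $L(0)$-weight $m$. This vector is non-zero, because
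\begin{equation*}
F_{(1)}^mE_{(-1)}^m\vac=m!\,k(k-1)\cdots(k-m+1)\vac
\end{equation*}
and $k\notin\ZZ$. Since the eigenvalues of $L(0)$ on $B$ are non-negative, the lowest weight $h_m$ of $X_m$ satisfies
\begin{equation*}
-\frac{m^2}{k+1}\leq h_m\leq m-\frac{m^2}{k+1}.
\end{equation*}
Thus $\vert h_m\vert\to\infty$ as $m\to\infty$.
\end{proof}

To find generators for $K$, we remove the Heisenberg factors from lattice vertex operators, as in the theory of $Z$-algebras (see \cite{DL}).

\begin{lem}\label{lem:K_gen}
The algebra $K$ is generated by $u$, $x$, and $y$.
\end{lem}
\begin{proof}
We first show that the subalgebra $N\subseteq B^0$ generated by $H$, $H'$, $x$, and $y$ equals $B^0$. Write $L_k[n]$ for the $2n$-eigenspace of $H_{(0)}$ in $L_k(\mathfrak{sl}_2)$, so that
\begin{equation*}
\Omega_{H'}(B^0)=\bigoplus_{n\in\ZZ}L_k[n]\otimes e^{-n\alpha}.
\end{equation*}
Suppose that $v\otimes e^{-n\alpha}\in N$, where $v\in L_k[n]$. By the formula for lattice vertex operators, the projection of $Y(x,z)(v\otimes e^{-n\alpha})$ onto $\Omega_{H'}(B)$ is
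\begin{equation*}
\pm z^{2n}\,Y(E,z)v\otimes e^{-(n+1)\alpha}.
\end{equation*}
This projection preserves $N$, so $E_{(m)}v\otimes e^{-(n+1)\alpha}\in N$ for all $m\in\ZZ$. Using $y$ instead of $x$ gives $F_{(m)}v\otimes e^{-(n-1)\alpha}\in N$. Since products of modes of $E$ and $F$ applied to $\vac$ span $L_k(\mathfrak{sl}_2)$, it follows that $\Omega_{H'}(B^0)\subseteq N$. Then $N=B^0$ by \eqref{eqn:Heis}.

Now let $K'\subseteq K$ be generated by $u$, $x$, and $y$. The subalgebra $\pi^D\otimes K'$ of $B^0$ contains $x$ and $y$, and it contains $H$ and $H'$ because these are linear combinations of $D$ and $u$. Thus $\pi^D\otimes K'=\pi^D\otimes K$, and $K'=K$.
\end{proof}

Next we introduce the two Virasoro vectors. The currents $E+E'$, $H+H'$, and $F+F'$ have level $k+1$. Subtracting their Sugawara vector from $T+T'$ gives the Goddard--Kent--Olive vector
\begin{equation}\label{eqn:GKO}
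e_1=\frac{1}{k+3}\left(T+kT'-\frac12HH'-x-y\right),
\end{equation}
of central charge $1-6/(k+2)(k+3)=c_{p,p'}$. We use the following theorem, due to Kac and Wakimoto at the level of branching rules \cite{KW} and included in \cite[Main Theorem 1]{ACL}:

\begin{thm}\label{thm:GKO}
For admissible $k=-2+p/q$, the commutant of the diagonal currents in $L_k(\mathfrak{sl}_2)\otimes L_1(\mathfrak{sl}_2)$ is the simple Virasoro vertex operator algebra $L(c_{p,p+q},0)$, with conformal vector $e_1$.
\end{thm}

From $uu-DD=(k^2-1)H'H'-2(k+1)HH'$, we get
\begin{equation*}
T+kT'-\frac12HH'=\omega_K+k\omega_u.
\end{equation*}
Denote this vector by $w$. For $\zeta\in\CC^\times$, there is an automorphism of $B$ which fixes the first factor and $H'$, and which sends $E'\mapsto\zeta^{-1}E'$ and $F'\mapsto\zeta F'$. It maps $e_1$ to
\begin{equation}\label{eqn:e_zeta}
e_\zeta=\frac{1}{k+3}\left(w-\zeta x-\zeta^{-1}y\right)\in K_2.
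\end{equation}
We have $L(1)e_\zeta=0$, since $L(1)$ annihilates each term in \eqref{eqn:GKO}. So by Theorem \ref{thm:GKO}, every $e_\zeta$ generates a strongly rational subalgebra of $K$ isomorphic to $L(c_{p,p'},0)$.

\begin{thm}\label{thm:generic}
If $\zeta\neq\pm1$, then $K$ is generated by $e_1$ and $e_\zeta$.
\end{thm}
\begin{proof}
We compute $(e_1)_{(2)}e_\zeta$, which lies in $K_1=\CC u$. By \eqref{eqn:charge} and $u_{(0)}w=0$, all terms have non-zero $u_{(0)}$-eigenvalue, and thus vanish, except for those coming from $w_{(2)}w$, $x_{(2)}y$, and $y_{(2)}x$. Skew-symmetry gives $2w_{(2)}w=L(-1)w_{(3)}w=0$. So by \eqref{eqn:xy},
\begin{equation*}
(k+3)^2(e_1)_{(2)}e_\zeta=\zeta^{-1}x_{(2)}y+\zeta y_{(2)}x=(\zeta^{-1}-\zeta)u.
\end{equation*}
Thus the subalgebra generated by $e_1$ and $e_\zeta$ contains $u$. It then contains the components of $e_1$ in the eigenspaces of $u_{(0)}$, and in particular it contains $x$ and $y$. By Lemma \ref{lem:K_gen}, it equals $K$.
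\end{proof}

This theorem, together with Propositions \ref{prop:K_simple} and \ref{prop:K_modules} and Lemma \ref{lem:weights}, shows that $V=K$ satisfies (1) and (2) of Theorem \ref{thm:main}.

\section{Examples with zero weight-one space}\label{sec:orbifold}

We now take $\zeta=-1$. Let $\sigma$ be the involution of $B$ which exchanges $E$ with $F$ and $E'$ with $F'$, and which negates $H$ and $H'$. It preserves $K$, exchanges $x$ with $y$, and negates $u$. Write $K^\pm$ for its $(\pm1)$-eigenspaces in $K$. Then $K^+$ is a vertex operator algebra of CFT type with conformal vector $\omega_K$, and $K^+_1=0$.

Let $W$ be the subalgebra generated by $e_1$ and $e_{-1}$. By \eqref{eqn:e_zeta}, $W$ is also generated by $w$ and $s=x+y$, so $W\subseteq K^+$. Our goal is to prove equality. The main step is to show that $W$ contains $\pi^+=\pi^u\cap K^+$.

\begin{lem}\label{lem:omega_u}
The algebra $W$ contains $\omega_K$ and $\omega_u$.
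\end{lem}
\begin{proof}
The Virasoro vectors $\omega_u$ and $\omega_P=\omega_K-\omega_u$ commute, and $w=\omega_P+(k+1)\omega_u$. Therefore
\begin{equation*}
\frac12w_{(1)}w-w=\left((k+1)^2-(k+1)\right)\omega_u=k(k+1)\omega_u.
\end{equation*}
So $\omega_u\in W$, and then $\omega_K=w-k\omega_u\in W$.
\end{proof}

\begin{lem}\label{lem:weight_four}
If $(p,p')\neq(2,5)$, then $\pi^+\subseteq W$.
\end{lem}
\begin{proof}
Let $a$ be a multiple of $u$ with $a_{(1)}a=\vac$. By \eqref{eqn:charge}, $a_{(0)}x=\lambda x$ and $a_{(0)}y=-\lambda y$, where
\begin{equation*}
\lambda^2=\frac{2(k+1)}{k}\neq0.
\end{equation*}
The space $\pi^+_4$ has the basis
\begin{equation*}
v_1=a_{(-1)}^4\vac,\qquad v_2=a_{(-3)}a_{(-1)}\vac,\qquad v_3=a_{(-2)}^2\vac.
\end{equation*}
The Virasoro subalgebra generated by $\omega_u$ meets $\pi_4^+$ in the span of
\begin{equation}\label{eqn:Vir_four}
L_u(-2)^2\vac=\frac14v_1+v_2,\qquad L_u(-4)\vac=v_2+\frac12v_3.
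\end{equation}
By \cite[Theorem 2.7]{DG}, $\pi^+$ is generated by $\omega_u$ and a primary vector of weight four. So by Lemma \ref{lem:omega_u}, it is enough to find a vector in $W\cap\pi^+_4$ outside the span of \eqref{eqn:Vir_four}.

A non-zero homogeneous vector of $B$ on which $(H_{(0)},H'_{(0)})$ acts by $\pm(4,-4)$ has weight at least $2+4$. Thus $x_{(-1)}x=y_{(-1)}y=0$, and
\begin{equation*}
s_{(-1)}s=x_{(-1)}y+y_{(-1)}x.
\end{equation*}
This vector lies in the kernel of $u_{(0)}$ in $K$, which by \eqref{eqn:Heis} is $\pi^u\otimes P$, where $P$ is the commutant of $\pi^u$ in $K$. Since $P$ is of CFT type, we have a graded projection $\rho:\pi^u\otimes P\rightarrow\pi^u\otimes\vac$, and $\rho$ commutes with the modes of $a$. In weight four, $\rho$ is the projection onto the $4$-eigenspace of $L_u(0)$. As $L_u(0)$ preserves $W$, we get $\rho(s_{(-1)}s)\in W$.

To compute this vector, set $\phi(z)=\rho(Y(x,z)y)$. For $n>0$, we have $a_{(n)}y=0$ and $[a_{(n)},Y(x,z)]=\lambda z^nY(x,z)$, so $a_{(n)}\phi(z)=\lambda z^n\phi(z)$. The vacuum component of $\phi(z)$ is $kz^{-4}\vac$ by \eqref{eqn:xy}. Since $a_{(n)}$ acts on $\pi^u$ as $n\,\partial/\partial a_{(-n)}$, these conditions force
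\begin{equation*}
\phi(z)=kz^{-4}\exp\bigg(\lambda\sum_{n>0}\frac{a_{(-n)}}{n}z^n\bigg)\vac.
\end{equation*}
The same formula with $\lambda$ replaced by $-\lambda$ gives $\rho(Y(y,z)x)$. Adding the coefficients of $z^0$, we obtain
\begin{equation*}
\frac{1}{2k}\rho(s_{(-1)}s)=\frac{\lambda^4}{24}v_1+\frac{\lambda^2}{3}v_2+\frac{\lambda^2}{8}v_3.
\end{equation*}
This is in the span of \eqref{eqn:Vir_four} if and only if $\frac{\lambda^4}{6}+\frac{\lambda^2}{4}=\frac{\lambda^2}{3}$, that is, $\lambda^2=\frac12$. The last condition means $k=-\frac43$, or equivalently $(p,p')=(2,5)$.
\end{proof}

\begin{thm}\label{thm:orbifold}
If $(p,p')\neq(2,5)$, then $K^+$ is generated by $e_1$ and $e_{-1}$.
\end{thm}
\begin{proof}
Let $N\subseteq K^-$ be the $W$-submodule generated by $u$. We claim that $W\oplus N$ is stable under all modes of $u$.

First, $N$ is stable under $L_K(-1)$ because $\omega_K\in W$. So skew-symmetry shows that $u_{(n)}W\subseteq N$ for all $n$. To show that $u_{(n)}N\subseteq W$, consider
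\begin{equation*}
N'=\lbrace v\in K\,\vert\,u_{(n)}v\in W\text{ for all }n\in\ZZ\rbrace.
\end{equation*}
Then $u\in N'$ by Lemma \ref{lem:weight_four}, since $u_{(n)}u\in\pi^+$. For $v\in N'$ and $b\in W$, locality gives
\begin{equation*}
(z_1-z_2)^mY(u,z_1)Y(b,z_2)v=(z_1-z_2)^mY(b,z_2)Y(u,z_1)v
\end{equation*}
for large $m$, and the right side has coefficients in $W$. Since multiplication by $z_1-z_2$ is injective on $(K/W)((z_1))((z_2))$, the series $Y(u,z_1)Y(b,z_2)v$ also has coefficients in $W$. Thus $N'$ is a $W$-submodule, so $N\subseteq N'$. This proves the claim.

It follows that $W\oplus N$ contains the subalgebra generated by $W$ and $u$. This subalgebra contains $s=x+y$ and $u_{(0)}s=2(k+1)(x-y)$, so it equals $K$ by Lemma \ref{lem:K_gen}. Therefore $W\oplus N=K^+\oplus K^-$, and $W=K^+$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Because $\sigma$ preserves the invariant form, $K^+$ and $K^-$ are orthogonal. So the form is non-degenerate on $K^+$ by Proposition \ref{prop:K_simple}, and $K^+$ is simple and self-contragredient by Lemma \ref{lem:simple}. Since $K^+$ and $K$ have the same conformal vector, the modules in Proposition \ref{prop:K_modules} restrict to ordinary $K^+$-modules with the same lowest weights. Thus Lemma \ref{lem:weights} and Theorem \ref{thm:orbifold} show that $V=K^+$ has all the required properties.

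\section{Two copies of the $E_8$ lattice algebra}\label{sec:E8}

In this section we prove Theorem \ref{thm:E8}. We use the shifted conformal vectors of Dong and Mason \cite{DM2}. Shifting a lattice grading, so that a field of another algebra can be coupled to a lattice vertex operator, is also a feature of the Urod construction \cite{BFL}.

Identify $\mathfrak{h}=\CC\otimes_\ZZ E_8$ with the space of Heisenberg generators of $V_{E_8}$. For $\mu\in E_8$, adding $\mu_{(-2)}\vac$ to the standard conformal vector gives a new conformal vector, of central charge $8-12(\mu,\mu)$. Its grading operator is $L(0)-\mu_{(0)}$, so $e^\gamma$ acquires the weight
\begin{equation}\label{eqn:shifted_wt}
\frac12(\gamma,\gamma)-(\mu,\gamma).
\end{equation}
The new grading is integral and bounded below, with finite-dimensional weight spaces. So we obtain a vertex operator algebra $V_{E_8}^\mu$ with underlying vertex algebra $V_{E_8}$.

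\begin{lem}\label{lem:lattice}
Given integers $h_1,\ldots,h_r$, there are $\mu,\nu\in E_8$ and distinct $\gamma_1,\ldots,\gamma_r\in E_8$ such that $(\nu,\gamma_i)=1$ and $e^{\gamma_i}$ has weight $1-h_i$ in $V_{E_8}^\mu$ for each $i$.
\end{lem}
\begin{proof}
Choose mutually orthogonal roots $\nu,\beta_1,\ldots,\beta_5$, and a root $\gamma_0$ with $(\nu,\gamma_0)=1$. Choose $m\in\NN$ such that $m+2-h_i-i^2\geq0$ for all $i$, and set $\mu=\gamma_0+m\nu$. By Lagrange's theorem, we can write $m+2-h_i-i^2=\sum_{l=1}^4n_{il}^2$ with $n_{il}\in\ZZ$. Set
\begin{equation*}
\eta_i=i\beta_5+\sum_{l=1}^4n_{il}\beta_l,\qquad\gamma_i=\gamma_0+\eta_i.
\end{equation*}
The $\gamma_i$ are distinct, and $(\nu,\gamma_i)=1$. By \eqref{eqn:shifted_wt}, $e^{\gamma_i}$ has weight $\frac12(\eta_i,\eta_i)-1-m=1-h_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E8}]
Let $b_1,\ldots,b_r$ be homogeneous generators of $W$, of weights $h_1,\ldots,h_r$. Choose $\mu$, $\nu$, and $\gamma_i$ as in Lemma \ref{lem:lattice}, and set $V=W\otimes V_{E_8}^\mu$. The vector
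\begin{equation*}
v=\sum_{i=1}^rb_i\otimes e^{\gamma_i}
\end{equation*}
has weight one, so the derivation $v_{(0)}$ preserves each weight space of $V$. It is nilpotent on each of them, because it raises $\nu_{(0)}$-eigenvalues by one. Thus $g=\exp(v_{(0)})$ is a grading-preserving automorphism of the vertex algebra $V$. Consequently, $U=\vac\otimes V_{E_8}$ and $g(U)$ are graded vertex subalgebras isomorphic to $V_{E_8}$.

Let $V'$ be the subalgebra that they generate. It contains $\mathfrak{h}$, so it is the direct sum of its $\mathfrak{h}$-weight spaces. Since $\nu_{(0)}v=v$ and $\nu_{(n)}v=0$ for $n>0$, skew-symmetry gives $v_{(0)}\nu=-v$. So $-v$ is the component of $g(\nu)\in V'$ in the $1$-eigenspace of $\nu_{(0)}$, and $v\in V'$. Because the $\gamma_i$ are distinct, each $b_i\otimes e^{\gamma_i}$ lies in $V'$. Then $V'$ also contains
\begin{equation*}
(\vac\otimes e^{-\gamma_i})_{((\gamma_i,\gamma_i)-1)}(b_i\otimes e^{\gamma_i})=\pm b_i\otimes\vac.
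\end{equation*}
Therefore $V'=V$.

Finally, every weak $V_{E_8}$-module is a direct sum of copies of $V_{E_8}$ \cite{DLM1}, and the notion of weak module does not depend on the conformal vector. So any weak $V$-module $N$ is naturally isomorphic to $\Hom_{V_{E_8}}(V_{E_8},N)\otimes V_{E_8}$, with $W$ acting on the first factor. Thus $M\mapsto M\otimes V_{E_8}$ is an equivalence from weak $W$-modules to weak $V$-modules.
\end{proof}

\begin{rem}
The shift cannot be omitted. Suppose that $V$ is of CFT type and is generated by strongly rational subalgebras $U_i$, each of which is its own unique irreducible module. If $m$ is a lowest weight vector in an $\NN$-gradable $V$-module, then $v_{(n)}m=0$ for all $v\in U_i$ and $n\geq0$. By the iterate formula, the vectors $v$ with this property form a subalgebra, so the same holds for all $v\in V$. In particular, $L(0)m=0$. Thus all $\NN$-gradable $V$-modules have lowest weight zero.
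\end{rem}

\section{Growth of characters}\label{sec:growth}

In this section we prove Theorem \ref{thm:growth}, and we keep its notation. The idea is to take the trace of the operator identity
\begin{equation}\label{eqn:L0}
L(0)=\sum_{i=1}^r\lambda_iL_i(0),\qquad L_i(0)=(\omega_i)_{(1)}.
\end{equation}
The operators $L_i(0)$ need not commute with each other, but the trace of each one can be estimated by decomposing $M$ under $U_i$ alone. Applying $L(2)$ to $\omega=\sum_i\lambda_i\omega_i$ also gives
\begin{equation}\label{eqn:c}
c=\sum_{i=1}^r\lambda_ic_{U_i}.
\end{equation}

Let $N_{ij}=\bigoplus_{l\in\NN}N_{ij}(l)$ be the finitely many irreducible $U_i$-modules, where $N_{ij}(0)\neq0$ and $L_i(0)$ acts on $N_{ij}(l)$ by $h_{ij}+l$. Set
\begin{equation*}
f_{ij}(t)=\sum_{l\in\NN}\dim N_{ij}(l)\,e^{-lt},\qquad\mu_{ij}(t)=-\frac{f_{ij}'(t)}{f_{ij}(t)}.
\end{equation*}
Thus $\mu_{ij}(t)$ is the mean of $l$ with respect to the weights $\dim N_{ij}(l)e^{-lt}$.

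Since $U_i$ is rational, $M$ is a direct sum of irreducible $U_i$-modules. The operator $L(0)-L_i(0)$ commutes with $U_i$, and it is diagonalizable because $L(0)$ and $L_i(0)$ are commuting diagonalizable operators. Decomposing each of its eigenspaces, we obtain
\begin{equation}\label{eqn:decomp}
M=\bigoplus_\beta M^\beta,\qquad M^\beta\cong N_{i,j(\beta)},\qquad M^\beta(l)\subseteq M_{h+m_\beta+l},
\end{equation}
for certain $m_\beta\in\NN$. Let $\ell_i$ be the operator on $M$ which acts on each $M^\beta(l)$ by $l$.

\begin{proof}[Proof of Theorem \ref{thm:growth}(1)]
Set $d_n=\dim M_{h+n}$. As we do not yet know that the character converges anywhere, we work with the finite sums
\begin{equation*}
F_N(t)=\sum_{n=0}^Nd_ne^{-nt}.
\end{equation*}
Put $\Lambda=\max_i\vert\lambda_i\vert$ and $C_0=\vert h\vert+\sum_i\vert\lambda_i\vert\max_j\vert h_{ij}\vert$. The trace of \eqref{eqn:L0} on $M_{h+n}$ gives
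\begin{equation*}
nd_n\leq C_0d_n+\Lambda\sum_i\tr_{M_{h+n}}\ell_i,
\end{equation*}
and therefore
\begin{equation}\label{eqn:trace_ineq}
nd_n\leq2\Lambda\sum_i\tr_{M_{h+n}}\ell_i\qquad\text{for }n>2C_0.
\end{equation}

Now fix $i$ and use \eqref{eqn:decomp}. The summand $M^\beta$ contributes to $F_N(t)$ through its levels $l\leq N-m_\beta$. Discarding the higher levels can only decrease the mean of $l$, so the mean over the remaining levels is at most $\mu_{i,j(\beta)}(t)$. Summing over $\beta$, we get
\begin{equation}\label{eqn:mean_ineq}
\sum_{n=0}^Ne^{-nt}\tr_{M_{h+n}}\ell_i\leq F_N(t)\sum_j\mu_{ij}(t).
\end{equation}
Since $F_N(t)\geq1$, inequalities \eqref{eqn:trace_ineq} and \eqref{eqn:mean_ineq} imply
\begin{equation*}
-\frac{F_N'(t)}{F_N(t)}\leq\sum_{1\leq n\leq2C_0}nd_ne^{-nt}+2\Lambda\sum_{i,j}\mu_{ij}(t).
\end{equation*}
We integrate from $t$ to $\infty$, using $F_N(\infty)=d_0$ and $f_{ij}(\infty)\geq1$. The result is
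\begin{equation*}
F_N(t)\leq C_1\prod_{i,j}f_{ij}(t)^{2\Lambda},\qquad C_1=d_0\exp\bigg(\sum_{1\leq n\leq2C_0}d_n\bigg).
\end{equation*}
The right side is independent of $N$. So $F(t)=\sum_nd_ne^{-nt}$ converges for all $t>0$, and by Lemma \ref{lem:characters}, there is a constant $C'$ such that $F(t)\leq e^{C'/t}$ for $0<t\leq1$. Taking $t=n^{-1/2}$ in $d_n\leq e^{nt}F(t)$ gives $d_n\leq e^{(C'+1)\sqrt{n}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}(2)]
For $X=L(0)$ or $L_i(0)$, define
\begin{equation*}
\langle X\rangle_t=\frac{1}{F(t)}\sum_{n\in\NN}e^{-nt}\tr_{M_{h+n}}X.
\end{equation*}
These series converge absolutely by part (1), since the eigenvalues of $\ell_i$ on $M_{h+n}$ lie between $0$ and $n$. By \eqref{eqn:decomp},
\begin{equation*}
\langle L_i(0)\rangle_t-\frac{c_{U_i}}{24}=\sum_\beta\frac{e^{-m_\beta t}f_{i,j(\beta)}(t)}{F(t)}\left(h_{i,j(\beta)}-\frac{c_{U_i}}{24}+\mu_{i,j(\beta)}(t)\right).
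\end{equation*}
The right side is a convex combination of the finitely many numbers $-Z_{N_{ij}}'(t)/Z_{N_{ij}}(t)$. So Lemma \ref{lem:characters} gives $\delta>0$ such that
\begin{equation*}
\langle L_i(0)\rangle_t-\frac{c_{U_i}}{24}=\frac{\pi^2\til{c}_{U_i}}{6t^2}+O(e^{-\delta/t})
\end{equation*}
for all $i$. Multiply by $\lambda_i$ and sum. By \eqref{eqn:L0} and \eqref{eqn:c}, we obtain
\begin{equation}\label{eqn:ODE}
h-\frac{c}{24}-\frac{F'(t)}{F(t)}=\frac{\pi^2\til{c}}{6t^2}+O(e^{-\delta/t}).
\end{equation}
Since $F(t)$ is real, taking imaginary parts as $t\to0^+$ shows that $\til{c}$ and $h-c/24$ are real. The case $M=V$ shows that $c$ is real, and then so is $h$.

Now $Z_M(t)=e^{-t(h-c/24)}F(t)$ is positive, and \eqref{eqn:ODE} says that the derivative of the real function $\log Z_M(t)-\pi^2\til{c}/6t$ is $O(e^{-\delta/t})$. This function therefore has a finite limit $\log A_M$ as $t\to0^+$, from which it differs by $O(e^{-\delta/t})$.
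\end{proof}

\section{Examples and applications}\label{sec:exam}

We begin with the smallest cases of Theorems \ref{thm:main} and \ref{thm:E8}, and then turn to consequences of Theorem \ref{thm:growth}.

\begin{exam}
Take $(p,p')=(3,5)$, so that $k=-\frac12$. Then $K^+$ is a simple self-contragredient algebra of CFT type with central charge $-1$ and $K^+_1=0$. It is generated by two copies of $L(-\frac35,0)$ and has infinitely many irreducible modules. For $(p,p')=(2,5)$, the algebra $K$ has central charge $-6$ and is generated by two copies of the Yang--Lee model $L(-\frac{22}{5},0)$, each of which has only two irreducible modules.
\end{exam}

\begin{exam}
In Theorem \ref{thm:E8}, take $W=L(c,0)$ with $c$ irrational. We get a simple vertex operator algebra of irrational central charge, with a continuum of irreducible modules, which is generated by two subalgebras having one irreducible module each.
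\end{exam}

\begin{exam}\label{exam:span}
The algebra $B=L_k(\mathfrak{sl}_2)\otimes L_1(\mathfrak{sl}_2)$ of Section \ref{sec:coset} is generated by $L_1(\mathfrak{sl}_2)$ and $e_1$, because \eqref{eqn:GKO} gives
\begin{equation*}
(k+3)E'_{(1)}e_1=kE'-E,\qquad(k+3)F'_{(1)}e_1=kF'-F.
\end{equation*}
It is not $C_2$-cofinite. Indeed, a homogeneous vector with $H_{(0)}$-eigenvalue $2m$ has weight at least $m$, so one in $C_2(B)$ has weight greater than $m$. Hence $E_{(-1)}^m\vac\notin C_2(B)$ for all $m$.

However, $B$ satisfies the hypotheses of Theorem \ref{thm:growth}(2). Let a Klein four-group $\Gamma\subseteq SO(3)$ act on the second factor. Since $\Gamma$ fixes $T'$ and has no non-zero invariants in $\mathfrak{sl}_2$, averaging \eqref{eqn:GKO} shows that
\begin{equation*}
T+T'=\frac{k+3}{4}\sum_{g\in\Gamma}g(e_1)+(1-k)T'.
\end{equation*}
The theorem then gives
\begin{equation*}
\til{c}=(k+3)\left(1-\frac{6}{pp'}\right)+(1-k)=4-\frac{6}{pq}.
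\end{equation*}
This agrees with the growth $3-6/pq$ for $L_k(\mathfrak{sl}_2)$ obtained from the character formula in \cite{KW}.
\end{exam}

For positive subalgebras, such as those generated by Ising vectors, the growth is determined by the central charge:

\begin{cor}\label{cor:positive}
Let $V\neq\CC\vac$ be a vertex operator algebra of CFT type whose conformal vector is a linear combination of conformal vectors of positive strongly rational subalgebras. Then $c$ is a positive real number. Moreover, every irreducible ordinary $V$-module $M$ has real conformal weights and satisfies
\begin{equation*}
Z_M(t)\sim A_M\,e^{\pi^2c/6t}\qquad\text{as }t\to0^+.
\end{equation*}
In particular, its quantum dimension $\lim_{t\to0^+}Z_M(t)/Z_V(t)$, in the sense of \cite{DJX}, exists and is finite and positive.
\end{cor}
\begin{proof}
By Remark \ref{rem:dominated} and \eqref{eqn:c}, Theorem \ref{thm:growth}(2) applies with $\til{c}=c$. It remains to see that $c>0$. The algebra $V$ is infinite dimensional: otherwise it would be a finite-dimensional module for the $\mathfrak{sl}_2$ spanned by $L(0)$ and $L(\pm1)$, with a positive weight but no negative weight. Thus $Z_V(t)\to\infty$ as $t\to0^+$, which forces $c>0$.
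\end{proof}

When $V$ has enough automorphisms, a single strongly rational subalgebra is sufficient:

\begin{cor}\label{cor:group}
Let $V$ be of CFT type, and let $G$ be a compact group acting continuously on $V$ by automorphisms, with $V_2^G=\CC\omega$. If $V$ has a dominated strongly rational subalgebra $U$ with $c_U\neq0$, then the conclusions of Theorem \ref{thm:growth} hold with $\til{c}=c\,\til{c}_U/c_U$.
\end{cor}
\begin{proof}
The average of $\omega_U$ over $G$ is a multiple $\kappa\omega$, and applying $L(2)$ gives $c_U=\kappa c$. In particular, $\kappa\neq0$. This average lies in the convex hull of the compact orbit $G\cdot\omega_U\subseteq V_2$. So $\omega$ is a finite linear combination of conformal vectors of conjugates of $U$, with coefficients adding up to $1/\kappa=c/c_U$.
\end{proof}

\begin{exam}
Let $\mathfrak{g}$ be a simply-laced simple Lie algebra, and let $k=-h^\vee+p/q$ with $p\geq h^\vee$, $q\geq2$, and $\gcd(p,q)=1$. By \cite{KW}, the central charge and the growth of $L_k(\mathfrak{g})$ are, respectively,
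\begin{equation*}
\left(1-\frac{qh^\vee}{p}\right)\dim\mathfrak{g}\qquad\text{and}\qquad\left(1-\frac{h^\vee}{pq}\right)\dim\mathfrak{g}.
\end{equation*}
These numbers are different. The compact adjoint group fixes only the multiples of $\omega$ in weight two, and a positive strongly rational algebra $U\neq\CC\vac$ has $\til{c}_U=c_U>0$. So Corollary \ref{cor:group} shows that $L_k(\mathfrak{g})$ has no positive strongly rational subalgebra other than $\CC\vac$. In particular, these affine algebras contain no Ising vector, so they cannot provide a counterexample to the case of Question \ref{ques:Burnside} that we have left open.
\end{exam}

\end{document}
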